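\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Actions with three critical levels]{Multiplicative group actions with an isolated source and three critical levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth projective varieties of Picard number at least two with a $\Gm$-action of criticality two and an isolated extremal fixed point. The tangent weights are arbitrary. The equalized case answers a question of Occhetta and Sol\'a Conde.
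\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this article are complex.

Let $\Gm$ act effectively on a smooth projective variety $X$ of dimension $n$. A general orbit starts, as $\lambda\to0$, at one component of the fixed locus, the \emph{source}. It ends at another one, the \emph{sink}.\footnote{The two names are exchanged in \cite{OS24,ORSW}.} If the source is a point, then $X$ is a compactification of $\mathbf{A}^n$ by a theorem of Bia{\l}ynicki-Birula \cite{BB73}. Classifying these actions is therefore an equivariant form of the compactification problem of Hirzebruch \cite{Hir54}.

An ample line bundle $L$ assigns a \emph{level} to each fixed component, namely the weight of the action on its fibers. The number of levels minus one is the \emph{criticality} of $(X,L)$. The action is \emph{equalized} if all tangent weights at fixed points belong to $\{-1,0,1\}$. Equalized actions with few levels were studied by Romano and Wi\'sniewski \cite{RW22}, and those on homogeneous varieties in \cite{ORSW}. Liu \cite{Liu} characterized the irreducible Hermitian symmetric spaces of tube type by actions with isolated source and sink.

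An action of criticality one with an isolated source is the action by homotheties on $\PP^n$. So the first case of interest is criticality two. Fu and Hwang classified the smooth quadratically symmetric varieties, which carry such actions with $L$ very ample and levels $0,1,2$ (see \cite[Theorem 7.8]{FH18} and \cite{FH20}). Occhetta and Sol\'a Conde discuss general equalized actions of criticality two with an isolated source in \cite{OS24}. For $b_2(X)\ge2$ they list the known examples, among them the blow-ups of $\PP^n$ along smooth subvarieties of a hyperplane. They expect that there are no others, and leave the classification open.

We solve this problem without assuming that the action is equalized. For $\alpha,\beta\ge1$ and $t\in\mathbf{Z}$, let $P_{\alpha,\beta,t}$ be the projective completion of the total space of $\OO_{\PP^\alpha}(t)^{\oplus\beta}$. Let $D_1$ be the inverse image of a hyperplane of $\PP^\alpha$, and let $D_2$ be the divisor at infinity. The complement of $D_1\cup D_2$ is $\mathbf{A}^\alpha\times\mathbf{A}^\beta$. The \emph{action of weights $(a,b)$} is the extension to $P_{\alpha,\beta,t}$ of $\lambda\cdot(x,y)=(\lambda^ax,\lambda^by)$.

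\begin{mainthm}
Let $X$ be a smooth projective variety with $b_2(X)\ge2$, endowed with an effective $\Gm$-action whose source is a point. Suppose that the action has criticality two for some ample line bundle. Then $X$ is equivariantly isomorphic to one of the following.
\begin{enumerate}
\item $P_{\alpha,\beta,t}$ with the action of weights $(a,b)$, where $a,b>0$ are coprime and $b>ta$.
\item The blow-up of $\PP^n$, with the action by homotheties, along a non-empty smooth closed proper subvariety of the hyperplane at infinity.
\item The blow-up of $P_{\alpha,\beta,t}$, with $t\ge2$ and the action of weights $(1,t)$, along a possibly empty smooth closed subvariety of $D_1$ disjoint from $D_2$.
\end{enumerate}
Conversely, each of these actions has an isolated source, and has criticality two for a suitable ample line bundle.
\end{mainthm}

The centers in (2) and (3) may have several components, of different dimensions. Inspecting the weights gives the answer to the question of \cite{OS24}.

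\begin{cor}\label{cor:equalized}
An equalized action of criticality two with an isolated source and $b_2(X)\ge2$ is the action by homotheties either on $\PP^\alpha\times\PP^\beta$, or on the blow-up of $\PP^n$ along a smooth subvariety of the hyperplane at infinity.
\end{cor}

For equalized actions this alternative persists in every criticality, under a condition on the lowest level. We write $\nu^-(F)$ for the number of negative tangent weights along a fixed component $F$.

\begin{thm}\label{theo:splitting}
Let $X$ be a smooth projective variety with an equalized action whose source is a point.
\begin{enumerate}
\item The translations of the open cell extend to $X$. Thus $X$ is an equivariant compactification of the vector group $\mathbf{G}_a^n$.
\item Suppose that, for some ample line bundle, every fixed component $F$ with $\nu^-(F)=1$, except possibly the sink, lies on the first level above the source. If the sink is a divisor, then $X$ is isomorphic in codimension one to the blow-up of $\PP^n$ along a smooth subvariety of a hyperplane. Otherwise $X$ is a product of varieties of Picard number one, each with an equalized action and an isolated source.
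\end{enumerate}
\end{thm}

The case $b_2(X)=1$ of the Main Theorem is not treated here (see \S\ref{section:open}).

\subsection*{Methods and outline}
In \S\ref{section:geometry} we describe the boundary divisors of the open cell and compute their valuations. Theorem \ref{theo:splitting} is proved in \S\ref{section:additive}, by estimating degrees in local cohomology. In \S\ref{section:models} we check the converse part of the Main Theorem. The classification occupies \S\ref{section:classification}, which does not depend on \S\ref{section:additive}. If the sink is a divisor, we reconstruct $X$ from a collection of disjoint cones in $\mathbf{A}^n$. Otherwise we show that the sink is the transverse intersection of two smooth boundary divisors, and that one of them defines a fibration.

\section*{Notation}

For a fixed component or a fixed point $F$ we put
$$X^+(F)=\{x\mid \lim_{\lambda\to0}\lambda x\in F\},\qquad X^-(F)=\{x\mid \lim_{\lambda\to\infty}\lambda x\in F\}.$$
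A rational function $f$ is \emph{homogeneous of degree $d$} if $f(\lambda x)=\lambda^df(x)$. The group of $w$-th roots of unity is $\boldsymbol{\mu}_w$.

\medskip
\noindent\textbf{Convention.} From now on $X$ is smooth and projective of dimension $n$, the action is effective, and its source is a point $o$. We denote the sink by $Y$ and the open cell $X^+(o)$ by $V$. An ample line bundle $L$ is fixed.

\section{Geometry of actions with an isolated source}\label{section:geometry}

We use the following results of \cite{BB73}; see also \cite{RW22}.

\begin{thm}[Bia{\l}ynicki-Birula]
The cells $X^+(F)$ are smooth and locally closed, and they form a partition of $X$. Zariski locally on $F$, the limit map $X^+(F)\to F$ is equivariantly a product, whose fiber is the positive part of the tangent representation. The same holds for $X^-(F)$ and the negative part.
\end{thm}

We identify $V$ with $T_oX$, and write $V_w$ for the subspace of weight $w$. We denote by $\PP(V)$ the weighted projective space $(V\setminus\{o\})/\Gm$.

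Every line bundle $A$ has a level function $\mu_A$ on the set of fixed components, with $\mu_A(o)=0$. If $\Gamma$ is the closure of an orbit going from $F$ to $F'$, with isotropy group $\boldsymbol{\mu}_w$, then
\begin{equation}\label{eq:degree}
w\,(A\cdot\Gamma)=\mu_A(F')-\mu_A(F).
\end{equation}
The word \emph{level} refers to $\mu_L$. The closure of $X^+(F)$ meets no other cell $X^+(F')$ unless $F'$ has strictly higher level. The symmetric statement holds for $X^-(F)$.

Since $V$ is an affine space, the boundary $X\setminus V$ has pure codimension one, and its components form a basis of $\Pic(X)$. These components are the closures of the cells $X^+(F)$ with $\nu^-(F)=1$. As $X$ is rational, their number is $b_2(X)$, and $H^1(X,\OO_X)=0$.

Let $\nu^-(F)=1$, let $-w$ be the negative weight, and let $z\in F$. Then $\OO_{X,z}$ has a homogeneous regular system of parameters
\begin{equation}\label{eq:coordinates}
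u,\quad \zeta=(\zeta_1,\dots,\zeta_p),\quad \xi=(\xi_1,\dots,\xi_q).
\end{equation}
Here $u$ has degree $-w$, the $\zeta_j$ have degree $0$, and the degrees of the $\xi_j$ are the positive weights. Near $z$ we have $X^+(F)=\{u=0\}$ and $X^-(F)=\{\xi=0\}$.

\begin{lemma}\label{lemma:first level}
Every fixed component $F$ on the first level above the source has $\nu^-(F)=1$.
\end{lemma}

\begin{proof}
Let $z\in F$. An orbit ending at $z$ can only start at $o$. So the boundary divisor meets the affine space $X^-(z)$ exactly in $z$, and $\dim X^-(z)\le1$. Equality holds because $z\neq o$.
\end{proof}

Let $Z_1,\dots,Z_k$ be the fixed components on the first level, other than the sink. We attach the following data to $Z_i$.
\begin{itemize}
\item Its dimension $p_i$, its negative weight $-w_i$, and the number $q_i=n-1-p_i\ge1$ of its positive weights.
\item The boundary divisor $D_i=\overline{X^+(Z_i)}$.
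\item The closed cone $K_i=X^-(Z_i)\cup\{o\}$, and $\widehat Z_i=X^-(Z_i)\setminus Z_i$.
\item The closure $\ell_i$ of an orbit in $\widehat Z_i$.
\end{itemize}
The $\widehat Z_i$ are disjoint smooth closed subvarieties of $V\setminus\{o\}$, and every point of $\widehat Z_i$ has isotropy group $\boldsymbol{\mu}_{w_i}$. Their images in $\PP(V)$ are disjoint closed subvarieties of dimension $p_i$. Near $Z_i$ the boundary consists of $D_i$ alone. Hence $D_i\cdot\ell_i=1$, and $D_j\cdot\ell_i=0$ for $j\ne i$.

\begin{lemma}\label{lemma:valuation}
Let $f\neq0$ be a homogeneous polynomial of degree $d$ on $V$.
\begin{enumerate}
\item We have $\ord_{D_i}f\ge-d/w_i$. If $f$ does not vanish on the orbit ending at $z\in Z_i$, then $u^{d/w_i}f$ is a unit at $z$.
\item If all positive weights along $Z_i$ equal $1$, then
$$\ord_{D_i}f=(\mult_{\widehat Z_i}f-d)/w_i.$$
\item If $Y$ is a divisor, then $\ord_Yf=-d$.
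\end{enumerate}
\end{lemma}

\begin{proof}
Expand $f$ at $z$ in the coordinates \eqref{eq:coordinates}, as a Laurent series in $u$. A monomial $u^j\zeta^I\xi^J$ can occur only if $\deg\xi^J-w_ij=d$. This gives (1). In (2) the condition reads $|J|=d+w_ij$, and we take the least value of each side. For (3), the normal weight along $Y$ is $-1$ because the action is effective, and there are no coordinates $\xi$.
\end{proof}

\begin{lemma}\label{lemma:weight spaces}
Suppose that $\Gm$ acts freely on $V\setminus\bigcup K_i$. If $w>1$ is a weight of $V$, then $V_w\setminus\{o\}$ is one of the $\widehat Z_i$. If $w_i>1$, then $\widehat Z_i=V_{w_i}\setminus\{o\}$.
\end{lemma}

\begin{proof}
Let $w>1$ be such that the fixed subspace $V^{\boldsymbol{\mu}_w}$ is not zero. Then $V^{\boldsymbol{\mu}_w}\setminus\{o\}$ is irreducible, so it lies in a single $\widehat Z_i$. All its points have isotropy group $\boldsymbol{\mu}_{w_i}$. Hence $w$ divides $w_i$ and $V^{\boldsymbol{\mu}_w}=V_{w_i}$. In turn $\widehat Z_i$ is fixed by $\boldsymbol{\mu}_w$, so $\widehat Z_i=V_{w_i}\setminus\{o\}$. Both statements follow.
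\end{proof}

\section{Additive structures on equalized varieties}\label{section:additive}

In this section the action is equalized and its criticality is arbitrary. In particular $\Gm$ acts on $V$ by homotheties. For equivariant compactifications of vector groups we refer to \cite{HT99}. Their relation with homotheties is the subject of \cite{FH20}, and it is applied to equalized actions in Picard number one in \cite{Liu}.

\begin{propo}\label{prop:additive}
The action of $V$ on itself by translations extends to $X$.
\end{propo}

\begin{proof}
Let $\partial$ be a constant vector field on $V$. It lowers degrees by one. We show, by induction on the level of $F$, that $\partial$ is regular along each boundary component $\overline{X^+(F)}$.

Let $z\in F$. The other boundary components through $z$ come from lower levels. So near $z$ the field $\partial$ can have poles only along $u=0$. If $g$ is one of the coordinates \eqref{eq:coordinates}, then $\partial g$ has degree at most $0$. A monomial $u^j\zeta^I\xi^J$ with $j<0$ has positive degree. Hence $\partial g$ is regular at $z$, and so is $\partial$.

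Thus the constant fields are global vector fields on $X$, and their flows extend the translations. The resulting map $V\times X\to X$ is holomorphic and rational, so it is a morphism.
\end{proof}

Since $w_i=1$, each $Z_i=\widehat Z_i/\Gm$ is a smooth subvariety of the ordinary projective space $\PP(V)$.

\begin{propo}\label{prop:linear normality}
Suppose that $D_1,\dots,D_k$ are all the boundary components. Then the restriction map
$$V^*\longrightarrow\bigoplus_{i=1}^kH^0(Z_i,\OO(1))$$
is an isomorphism.
\end{propo}

\begin{proof}
By Lemma \ref{lemma:valuation}(2), a linear form vanishing on every $Z_i$ has no pole on $X$, so it is zero. This proves injectivity.

Put $D=\sum D_i$ and $X^\circ=V\cup\bigcup X^+(Z_i)$. The set $X^\circ$ is open. Its complement $W$ is a union of cells $S=X^+(F)$ of codimension at least two. Since $H^1(X,\OO_X)=0$, the group $H^1(X^\circ,\OO_X)$ embeds in $H^2_W(X,\OO_X)$.

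Filter $W$ by the level. Every degree occurring in $H^2_W(X,\OO_X)$ then occurs in some $H^2_S(\OO_X)$. This group vanishes if $S$ has codimension at least three. In codimension two it is the space of sections of the sheaf $\mathcal{H}^2_S(\OO_X)$. That sheaf has a filtration with quotients $\operatorname{Sym}^jN_{S/X}\otimes\det N_{S/X}$, for $j\ge0$. Locally on $F$, such a quotient is generated in degree $j+2$, and the functions on $S$ have non-negative degrees. It follows that $H^1(X^\circ,\OO_X)$ has no part of degree one.

By Lemma \ref{lemma:valuation}(1), the linear forms are sections of $\OO_X(D)$ with no common zero on $Z_i$. By invariance they have none on $X^+(Z_i)$. The map $X^+(Z_i)\to\PP(V)$ that they define is $\Gm$-invariant, so it is the projection onto $Z_i$. An element of $\bigoplus H^0(Z_i,\OO(1))$ therefore gives a section of degree one of $\OO_X(D)$ on $D\cap X^\circ=\bigsqcup X^+(Z_i)$. By the previous paragraph it lifts to a section of degree one on $X^\circ$. The restriction of this lift to $V$ is a linear form.
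\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:splitting}]
Part (1) is Proposition \ref{prop:additive}. In (2), suppose first that $Y$ is a divisor. By Lemma \ref{lemma:valuation}, the boundary divisors of $X$ define the same valuations as those of the blow-up of $\PP^n$ along $\bigsqcup Z_i\subset\PP(V)$. So the two varieties are isomorphic in codimension one.

Otherwise Proposition \ref{prop:linear normality} gives $V=\bigoplus U_i$, where $U_i$ is the linear span of $\widehat Z_i$. By Lemma \ref{lemma:valuation}(2), a polynomial $f$ has a pole of order at most $m$ along $D_i$ if and only if
$$\deg_\tau f(x+\tau z)\le m\qquad\text{for all }x\in V,\ z\in\widehat Z_i.$$
Let $R_{i,m}\subset\mathbf{C}[U_i]$ be the subspace defined by the same condition. The $i$-th condition involves only the $i$-th factor of $\mathbf{C}[V]=\bigotimes\mathbf{C}[U_i]$. Hence
$$H^0(X,\OO_X(mD))=R_{1,m}\otimes\cdots\otimes R_{k,m}.$$

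The numbers $L\cdot\ell_i$ are all equal by \eqref{eq:degree}, so $L$ is a multiple of $D$, and $D$ is ample. Each ring $R_i=\bigoplus_mR_{i,m}$ is a quotient of the section ring of $D$, by restriction to $U_i$. So it is finitely generated, and $X\cong\prod\operatorname{Proj}R_i$ equivariantly. The factors are smooth and of positive dimension, and $b_2(X)=k$. Thus each of them has Picard number one.
\end{proof}

\begin{exmp}
The condition on the levels cannot be omitted. Let $\Gm$ act with weights $(0,1,1,1,2)$ on the cone $\{x_0x_4=x_1x_2\}\subset\PP^4$, and let $X$ be one of its two small resolutions. The fixed locus of $X$ consists of an isolated source, an isolated sink, and two curves with tangent weights $(-1,0,1)$. We have $b_2(X)=2$. But $X$ is not $\PP^1\times\PP^2$, since it contains a curve on which $K_X$ is trivial.
\end{exmp}

\section{Actions on projective bundles and blow-ups}\label{section:models}

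The variety $P_{\alpha,\beta,t}$ has homogeneous coordinates $s_1,x_1,\dots,x_\alpha$ of class $(1,0)$, a coordinate $s_2$ of class $(0,1)$, and coordinates $y_1,\dots,y_\beta$ of class $(t,1)$. They satisfy $(s_1,x)\neq0$ and $(s_2,y)\ne0$, and $D_i=\{s_i=0\}$. A class $(d_1,d_2)$ is ample if and only if $d_1>0$, $d_2>0$ and $d_1>td_2$.

\begin{propo}\label{prop:models}
Each action in the Main Theorem has an isolated source, and has criticality two for a suitable ample line bundle.
\end{propo}

\begin{proof}
In each case the source is the origin of the open affine space. We compute the levels by \eqref{eq:degree}, and we allow $\mathbf{Q}$-divisors.

(1) The other fixed components are
$$Z_1=\{s_1=0,\ y=0\},\qquad Z_2=\{s_2=0,\ x=0\},\qquad Y=D_1\cap D_2.$$
The non-zero weights are $-a$ and $b-ta$ along $Z_1$, and $-b$ and $a$ along $Z_2$. The class $(b,a)$ is ample because $b>ta$. It gives the level $ab$ to both $Z_1$ and $Z_2$.

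(2) The other fixed loci are the strict transform of the hyperplane at infinity, which is the sink, and a copy of the center, with non-zero weights $-1$ and $1$. Let $H$ be the hyperplane class and $E$ the exceptional divisor. For small $\varepsilon>0$ the class $H-\varepsilon E$ is ample, with levels $0$, $1-\varepsilon$ and $1$.

(3) The sink is the strict transform of $D_1$. The inner fixed loci are $Z_2$, with non-zero weights $-t$ and $1$, and a copy of the center, with non-zero weights $-1$ and $1$. The class $H=(t,1)$ defines a birational morphism onto $\PP(1^{\alpha+1},t^\beta)$. It contracts $D_2$ and the exceptional divisor $E$, and $-(D_2+tE)$ is relatively ample. So $H-\varepsilon(D_2+tE)$ is ample for small $\varepsilon>0$. Its levels are $0$, $t(1-\varepsilon)$ and $t$.
\end{proof}

The action is never equalized in case (3), and always equalized in case (2). In case (1) it is equalized exactly when $a=b=1$ and $t=0$. So Corollary \ref{cor:equalized} follows from the Main Theorem.

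\section{Actions of criticality two}\label{section:classification}

In this section $(X,L)$ has criticality two and $b_2(X)\ge2$. The fixed components are $o$, $Z_1,\dots,Z_k$ and $Y$. We have
$$X^-(Y)=X\setminus\bigcup K_i,\qquad D_i\subset X^+(Z_i)\cup Y.$$

\subsection{Actions whose sink is a divisor}

The normal weight along $Y$ is $-1$, so $\Gm$ acts freely on $X^-(Y)\setminus Y$. This set contains $V\setminus\bigcup K_i$ and all the $X^+(Z_i)\setminus Z_i$. Hence Lemma \ref{lemma:weight spaces} applies, and all positive weights along the $Z_i$ equal $1$.

\begin{lemma}\label{lemma:two weights}
Either $V=V_1$, or $V=V_1\oplus V_t$ for some $t\ge2$. In the second case $V_1\neq0$, and $V_t\setminus\{o\}$ is one of the $\widehat Z_i$.
\end{lemma}

\begin{proof}
Let $t$ be the largest weight of $V$, and suppose that $t\ge2$. By Lemma \ref{lemma:weight spaces}, $V_t\setminus\{o\}=\widehat Z_i$ for some $i$. The group $\boldsymbol{\mu}_t$ fixes the connected variety $K_i$. So it has the same tangent representation at $o$ as at a point of $Z_i$. It follows that the other weights of $V$ are congruent to $1$ modulo $t$, hence equal to $1$. At least one of them occurs, since $q_i\ge1$.
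\end{proof}

\begin{lemma}\label{lemma:uniqueness}
The $\Gm$-variety $X$ is determined by $V$ and the subvarieties $\widehat Z_i$.
\end{lemma}

\begin{proof}
Let $X'$ be a second variety of the same kind with the same data. Let $\varphi\colon X\dashrightarrow X'$ be the equivariant map extending the identity of $V$. By Lemma \ref{lemma:valuation}(2), $\ord_{D_i}=\ord_{D_i'}$. Let $O\subset\widehat Z_i$ be an orbit, ending at $z\in X$ and at $z'\in X'$.

We claim that $D_i$ is the only invariant prime divisor through $z$ that does not contain $O$. Such a divisor has a homogeneous local equation at $z$, which restricts to a positive power of $u$ on $X^-(z)$. The equation thus has negative degree. So it is divisible by $u$, as claimed.

Now let $f$ be a homogeneous function regular at $z'$. It is regular along $O$, and $\ord_{D_i}f\ge0$. Its polar divisor on $X$ is invariant, so by the claim $f$ is regular at $z$. The point $z'$ has an invariant affine neighborhood, whose coordinate ring is generated by such functions. Hence $\varphi$ is regular at $z$, and $\varphi(z)=z'$. By symmetry $\varphi$ is a local isomorphism at $z$.

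The locus where $\varphi$ is a local isomorphism is open and invariant, and it contains $o$ and the $Z_i$. So it contains their cells $X^+$, and $\varphi$ gives an isomorphism $X\setminus Y\cong X'\setminus Y'$. This isomorphism identifies the $\Gm$-torsors $X^-(Y)\setminus Y\to Y$ and $X^-(Y')\setminus Y'\to Y'$. It therefore extends to the associated line bundles $X^-(Y)$ and $X^-(Y')$.
\end{proof}

\begin{propo}\label{prop:divisor}
If $Y$ is a divisor, then $X$ is as in case (2) or case (3) of the Main Theorem.
\end{propo}

\begin{proof}
If $V=V_1$, let $X'$ be the blow-up of $\PP^n$ along $\bigsqcup Z_i\subset\PP(V)$.

Otherwise let $\alpha=\dim V_1$ and $\beta=\dim V_t$. The cones $\widehat Z_i$ other than $V_t\setminus\{o\}$ define disjoint smooth complete subvarieties of $(V\setminus V_t)/\Gm$. This quotient is the subset $D_1\setminus D_2$ of $P_{\alpha,\beta,t}$. Let $X'$ be the blow-up of $P_{\alpha,\beta,t}$ along these subvarieties.

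In both cases $X'$ has criticality two and a divisorial sink, by the proof of Proposition \ref{prop:models}. It has the same cones as $X$, so Lemma \ref{lemma:uniqueness} applies.
\end{proof}

\subsection{Surfaces with an isolated sink}

\begin{propo}\label{prop:surface}
If $n=2$ and $Y$ is a point, then $X$ is as in case (1) of the Main Theorem.
\end{propo}

\begin{proof}
All fixed points are isolated. Contract $(-1)$-curves, equivariantly, down to $\PP^2$ or a Hirzebruch surface. At every stage the fixed points remain isolated. On the last surface $\Gm$ lies in a two-dimensional torus, which fixes each of them. So the torus action lifts through every blow-up, and $X$ is toric.

The toric boundary consists of two chains of curves from $o$ to $Y$. The level increases along each chain, so each contains at most one other fixed point. As $b_2(X)\ge2$, there are exactly four fixed points, with $o$ and $Y$ at opposite corners. Hence $X=P_{1,1,t}$ with weights $(a,b)$, and $b>ta$ because $D_1\cap D_2$ is the sink.
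\end{proof}

\subsection{Actions whose sink has higher codimension}

For the rest of this section $n\ge3$ and $\operatorname{codim}Y\ge2$. Thus $k=b_2(X)\ge2$. For $y\in Y$ we write $N_y=X^-(y)$.

\begin{lemma}\label{lemma:codimension}
The sink has codimension two. Every $D_i$ contains $Y$, and no $D_i$ contains a fiber $N_y$.
\end{lemma}

\begin{proof}
Since $Y$ lies in the boundary, some $D_j$ contains it. Let $i\neq j$. The closed invariant set $D_i$ meets $Y$, at a point $y$ say. We have $D_i\cap D_j\subset Y$, so the local equations of $D_i$ and $D_j$ have $y$ as their only common zero on $N_y$. Hence $\dim N_y=2$, and neither equation vanishes identically on $N_y$.

So the fibers of $D_i\cap X^-(Y)\to Y$ have dimension at most one. This map is therefore dominant, and $D_i\supset Y$. The argument above now applies to every $y\in Y$.
\end{proof}

Let $-c_1,-c_2$ be the normal weights along $Y$. They are coprime. The quotient
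$$M=(X^-(Y)\setminus Y)/\Gm$$
is a $\PP^1$-bundle over $Y$. The divisors $E_i=(X^+(Z_i)\setminus Z_i)/\Gm$ of $M$ are pairwise disjoint. By Lemma \ref{lemma:codimension} they are finite and surjective over $Y$.

Let $d$ be sufficiently divisible. By Lemma \ref{lemma:valuation}(1), the forms of degree $d$ on $V$ generate $\OO_X(\sum (d/w_i)D_i)$ outside $\{o\}\cup Y$. They define a morphism
$$\sigma\colon M\to\PP(V).$$
It is injective outside $\bigcup E_i$. On $E_i$ it factors through the limit map $E_i\to Z_i$, whose fibers have dimension $q_i-1$.

Two disjoint closed subvarieties of a weighted projective space of dimension $m$ have dimensions adding up to at most $m-1$. So $p_i+p_j\le n-2$ for $i\neq j$. As $n\ge3$, at most one $q_i$ equals $1$. We number the components so that $q_1\ge2$.

\begin{lemma}\label{lemma:ruled}
We have $k=2$ and $p_1+p_2=n-2$. If $q_i\ge2$, then $E_i\to Y$ is an isomorphism. If both $q_1,q_2\ge2$, the resulting map $Y\to Z_1\times Z_2$ is finite.
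\end{lemma}

\begin{proof}
Let $\Gamma\subset E_1$ be any irreducible curve in a fiber of $E_1\to Z_1$. Pull back $M\to Y$ to the normalization of $\Gamma$. We get a ruled surface $\Sigma$ with a section $\Gamma_0$ mapping onto $\Gamma$. The map $\Sigma\to\PP(V)$ is generically finite and contracts $\Gamma_0$, so $\Gamma_0^2<0$.

Since $\Sigma$ has Picard number two, a curve disjoint from $\Gamma_0$ has positive self-intersection and meets every irreducible curve other than $\Gamma_0$. The inverse image of $E_2$ is such a curve. Hence $k=2$, and the inverse image of $E_1$ is supported on $\Gamma_0$. The curves $\Gamma$ cover $E_1$, so the finite map $E_1\to Y$ is bijective. It is an isomorphism because $Y$ is smooth. The same argument applies to $E_2$ if $q_2\ge2$.

If $q_2=1$, then $p_2=n-2$ and $p_1=0$. Suppose that $q_2\ge2$. The inverse image of $E_2$ in $\Sigma$ has positive self-intersection, so it is not contracted. Thus no curve of $Y$ is contracted both in $Z_1$ and in $Z_2$. So $Y\to Z_1\times Z_2$ is finite, and $p_1+p_2\ge n-2$.
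\end{proof}

\begin{lemma}\label{lemma:axes}
If $c_j>1$, the fixed locus of $\boldsymbol{\mu}_{c_j}$ in $X^-(Y)$ is $D_i\cap X^-(Y)$ for some $i$. In particular $\Gm$ acts freely on $V\setminus(K_1\cup K_2)$.
\end{lemma}

\begin{proof}
This fixed locus is a line bundle over $Y$, hence a prime divisor. Suppose that it meets $V$. Then $V'=V^{\boldsymbol{\mu}_{c_j}}$ is a hyperplane not contained in $K_1\cup K_2$. The isotropy group is constant on $\widehat Z_i$, so each $\widehat Z_i$ is either contained in $V'$ or disjoint from it.

They are not both contained in $V'$, because $p_1+p_2=n-2=\dim\PP(V')$. So one of them is disjoint from $V'$, and the corresponding $p_i$ is $0$. The other one is then a hypersurface of $V$. It meets $V'$ because $n\geq3$, so it equals $V'\setminus\{o\}$. This is a contradiction.
\end{proof}

Let $C$ be the closure of a general orbit of $X$. Let $m_i$ be the closure of a general orbit of $D_i$, and $b_i$ the order of its isotropy group. By \eqref{eq:degree} we have the numerical equivalences
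\begin{equation}\label{eq:classes}
C\equiv w_1\ell_1+b_1m_1\equiv w_2\ell_2+b_2m_2.
\end{equation}
The curve $C$ meets the boundary only at its end point $y\in Y$. So $D_i\cdot C$ is the weighted degree of the equation of $D_i$ on $N_y$, the coordinates having weights $c_1,c_2$. We put $e_i=D_i\cdot m_i$.

We shall use two further remarks.
\begin{enumerate}
\item[(a)] Suppose that $D_i$ is smooth along $Y$. Then $Y$ is a divisor of $D_i$, so all non-trivial orbits of $D_i$ have the same isotropy group. Thus all positive weights along $Z_i$ equal $b_i$. Hence $X^+(Z_i)$ is a vector bundle over $Z_i$, with projective completion $D_i$ and divisor at infinity $Y$. The curve $m_i$ is a line in a fiber of $D_i\to Z_i$.
\item[(b)] The restriction $\Pic(X)\to\Pic(Y)$ is surjective, because $X^-(Y)$ is open in $X$ and is an affine space bundle over $Y$.
\end{enumerate}

\begin{lemma}\label{lemma:snc}
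The divisors $D_1$ and $D_2$ are smooth and meet transversally along $Y$.
\end{lemma}

\begin{proof}
We first show that $E_2\to Y$ has degree one. Suppose that it has degree $\delta\ge2$. Then $q_2=1$ by Lemma \ref{lemma:ruled}. So $K_2$ is a divisor and $Z_1$ is a point.

The divisor $D_2$ is not one of the fixed loci of Lemma \ref{lemma:axes}. Hence the weights on $N_y$ are $(1,c)$, and $D_1$ is the fixed locus of $\boldsymbol{\mu}_c$ if $c>1$. For every $c\ge1$, the equation of $D_1$ on $N_y$ has degree $1$, and that of $D_2$ has degree $\delta c$. Moreover $b_1=c$ and $b_2=1$. So \eqref{eq:classes} gives
$$e_1=(1-w_1)/c,\qquad D_2\cdot m_1=\delta,\qquad D_1\cdot m_2=1,\qquad e_2=\delta c-w_2.$$

The divisor $D_1$ is smooth along $Y$. By (a) it is a $\PP^{n-1}$, in which $Y$ is a hyperplane and $m_1$ is a line. By (b), the integers $e_1$ and $\delta$ are coprime. In particular $e_1\neq0$, so $e_1<0$ and $w_1>1$.

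Write $K_2\sim\kappa_1D_1+\kappa_2D_2$. Then $\kappa_1=K_2\cdot\ell_1>0$. From $K_2\cdot m_1=0$ and $K_2\cdot m_2=1$ we get
$$\kappa_1e_1+\kappa_2\delta=0,\qquad \kappa_1+\kappa_2e_2=1.$$
The first equation shows that $\delta$ divides $\kappa_1$ and that $\kappa_2>0$. The second then gives $e_2<0$, so $w_2>1$. By Lemma \ref{lemma:weight spaces}, $\widehat Z_1$ and $\widehat Z_2$ are complementary weight spaces with the origin removed. So $\ell_1$ meets $K_2$ transversally, at $o$ only, and $\kappa_1=1$. This contradicts $\delta\mid\kappa_1$.

Thus each $D_i$ meets a general $N_y$ in a single orbit closure. Together with Lemma \ref{lemma:axes}, this shows that the equations of $D_1$ and $D_2$ have degrees $c_1$ and $c_2$, in some order. On every $N_y$ their only common zero is $y$. By the weighted B\'ezout formula they meet there with multiplicity one.
\end{proof}

We now have $D_1\cdot C=b_2$ and $D_2\cdot C=b_1$. So \eqref{eq:classes} becomes
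\begin{equation}\label{eq:numbers}
D_2\cdot m_1=D_1\cdot m_2=1,\qquad w_1=b_2-b_1e_1,\qquad w_2=b_1-b_2e_2.
\end{equation}

\begin{lemma}\label{lemma:zero}
We have $e_1e_2=0$.
\end{lemma}

\begin{proof}
We claim that the map $\Pic(X)\to\mathbf{Z}^2$, $A\mapsto(A\cdot m_1,A\cdot m_2)$, is surjective. If $q_2=1$, then $K_2$ maps to $(0,1)$ and $D_2$ maps to $(1,e_2)$.

If $q_2\ge2$, we use a theorem of Occhetta \cite{Occ06}. It states that a smooth projective variety of dimension $r_1+r_2$ is $\PP^{r_1}\times\PP^{r_2}$ if it carries two numerically independent unsplit covering families of rational curves, of anticanonical degrees $r_1+1$ and $r_2+1$. By (a) and Lemma \ref{lemma:ruled}, the lines in the fibers of the projective bundles $Y\to Z_1$ and $Y\to Z_2$ form two such families. Their degrees are $q_1=p_2+1$ and $q_2=p_1+1$. So $Y$ is a product of two projective spaces, and these are its two families of lines. They are equivalent to $m_1$ and $m_2$ in $X$, and the claim follows from (b).

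Since $D_1,D_2$ is a basis of $\Pic(X)$, we get $e_1e_2-1=\pm1$. It remains to exclude $e_1e_2=2$. If $e_1,e_2>0$, then \eqref{eq:numbers} gives both $b_2>b_1$ and $b_1>b_2$. Suppose that $e_1,e_2<0$. Write $L=\lambda_1D_1+\lambda_2D_2$, where $\lambda_i=L\cdot\ell_i>0$. Then $L\cdot m_1>0$ and $L\cdot m_2>0$ give both $\lambda_2>\lambda_1$ and $\lambda_1>\lambda_2$.
\end{proof}

\begin{propo}\label{prop:bundle}
If $n\ge3$ and $Y$ is not a divisor, then $X$ is as in case (1) of the Main Theorem.
\end{propo}

\begin{proof}
Renumber the components so that $e_1=0$. Put $\alpha=p_1+1=q_2$ and $\beta=p_2+1=q_1$.

The bundle $\OO_{D_1}(D_1)$ is trivial on the fibers of the $\PP^\beta$-bundle $D_1\to Z_1$. So it is the pull-back of a line bundle $A$ on $Z_1$. A fiber $\PP^{\alpha-1}$ of $Y\to Z_2$ maps finitely onto $Z_1$: this is Lemma \ref{lemma:ruled} if $\alpha,\beta\ge2$, and it is clear otherwise. By \eqref{eq:numbers}, $A$ pulls back to $\OO(1)$ on this fiber. So the map has degree one, and $(Z_1,A)\cong(\PP^{\alpha-1},\OO(1))$.

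As $H^1(X,\OO_X)=0$, the system $|D_1|$ has no base point. It defines an equivariant morphism
$$\varphi\colon X\to\PP^\alpha.$$
The divisor $D_1$ is the pull-back of a pointwise fixed hyperplane. Along $D_1$ the map $\varphi$ is smooth, with fibers $\PP^\beta$, and $D_2$ restricts to $\OO(1)$ on them. By the rigidity of $\PP^\beta$ the same holds over a neighborhood of the hyperplane. By invariance it holds over $\PP^\alpha\setminus\{\varphi(o)\}$.

The fiber over $\varphi(o)$ is closed and invariant, and it misses $Z_1$ and $Y$. So it lies in $K_2$, which has dimension $\beta$. Thus $\varphi$ is equidimensional. Also $D_2$ is $\varphi$-ample, since $L=\lambda_1D_1+\lambda_2D_2$ with $\lambda_2>0$.

By \cite[Lemma 2.12]{Fuj87}, an equidimensional morphism from a projective manifold onto a normal variety is a projective bundle if its general fiber is a projective space on which some ample line bundle restricts to $\OO(1)$. We apply this to $D_2+ND_1$ with $N$ large. So $\varphi$ is a $\PP^\beta$-bundle.

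The cone $K_1$ is disjoint from $D_2$, so it is finite over $\PP^\alpha$. Its degree is $D_1^\alpha\cdot K_1=A^{\alpha-1}=1$, so it is a section. By \eqref{eq:numbers}, each fiber $\PP^\alpha$ of $D_2\to Z_2$ maps isomorphically onto the base. So $D_2\cong\PP^\alpha\times Z_2$ is a trivial bundle of hyperplanes.

Hence $X\setminus D_2$ is a vector bundle on $\PP^\alpha$, with zero section $K_1$ and trivial projectivization. It is therefore $\OO(t)^{\oplus\beta}$ for some $t$. The group $\Gm$ acts on it by bundle automorphisms and fixes $Z_2$ pointwise. So the action is that of weights $(a,b)=(w_1,w_2)$. Finally $b-ta=b_1>0$.
\end{proof}

The Main Theorem follows from Propositions \ref{prop:models}, \ref{prop:divisor}, \ref{prop:surface} and \ref{prop:bundle}.

\section{Further discussion and open problems}\label{section:open}

\subsection{Picard number one}
Lemma \ref{lemma:codimension} needs two boundary divisors. When $b_2(X)=1$ the sink can have any codimension, and our argument does not apply. Projective spaces carry actions of criticality two that have an isolated source and are not equalized.

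\begin{ques}
Let $b_2(X)=1$ and $X\not\cong\PP^n$. Is every effective action of criticality two on $X$ with an isolated source equalized?
\end{ques}

\subsection{Higher criticality}
The projective bundles of the Main Theorem show that the product decomposition of Theorem \ref{theo:splitting} fails for actions that are not equalized.

\begin{ques}
Suppose that the source is a point, the sink is not a divisor, and all fixed components with $\nu^-=1$ lie on the first level. Is $X$ a tower of fibrations whose general fibers have Picard number one?
\end{ques}

\begin{thebibliography}{ORSW}

\bibitem[BB73]{BB73} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[FH18]{FH18} B. Fu and J.-M. Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. \textbf{27} (2018), 55--89.

\bibitem[FH20]{FH20} B. Fu and J.-M. Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. \textbf{7} (2020), 377--389.

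\bibitem[Fuj87]{Fuj87} T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

\bibitem[HT99]{HT99} B. Hassett and Y. Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbf{G}_a^n$}, Internat. Math. Res. Notices (1999), no. 22, 1211--1230.

\bibitem[Hir54]{Hir54} F. Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. (2) \textbf{60} (1954), 213--236.

\bibitem[Liu]{Liu} Y. Liu, \emph{A characterization of irreducible Hermitian symmetric spaces of tube type by $\mathbf{C}^*$-actions}, preprint.

\bibitem[Occ06]{Occ06} G. Occhetta, \emph{A characterization of products of projective spaces}, Canad. Math. Bull. \textbf{49} (2006), 270--280.

\bibitem[ORSW]{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A. Wi\'sniewski, \emph{Rational homogeneous spaces as geometric realizations of birational transformations}, arXiv:2112.15130.

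\bibitem[OS24]{OS24} G. Occhetta and L. E. Sol\'a Conde, \emph{Characterizing rational homogeneous spaces via $\mathbf{C}^*$-actions}, arXiv:2405.05654.

\bibitem[RW22]{RW22} E. A. Romano and J. A. Wi\'sniewski, \emph{Adjunction for varieties with a $\mathbf{C}^*$ action}, Transform. Groups \textbf{27} (2022); arXiv:1904.01896.

\end{thebibliography}

\end{document}
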